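# Covering in Two-Variable First-Order Logic with Successor and Group Predicates Reduces to Membership

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the quantifier alternation hierarchy of two-variable first-order logic over finite words. The signature contains the order, optionally the successor, and predicates which evaluate prefixes in the groups of an arbitrary variety $\mathbf H$. For every full level, every half level, and the whole logic, we show that membership, separation and covering are Turing equivalent to each other and to an explicit separation problem for $\mathbf H$. This determines exactly when they are decidable. In particular, they are decidable at all levels when $\mathbf H$ consists of all finite groups, the abelian groups, the nilpotent groups, or the $p$-groups.

**Keywords:** regular languages; two-variable logic; quantifier alternation; covering problem; finite groups

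## 1 Introduction

The classical question about a logic over finite words is *membership*: is a given regular language definable in it? *Separation* asks whether some definable language contains one given regular language and avoids another. *Covering* extends this to several languages and corresponds to the computation of pointlike sets [18]. Algorithms for the last two problems are usually much harder to find than algorithms for the first.

Thérien and Wilke characterized the two-variable fragment $\mathrm{FO}^2$ of first-order logic algebraically [26]. Bounding the number of quantifier blocks gives a strict hierarchy of full levels $\mathrm{FO}^2_m$ [27], which is refined by the half levels $\Sigma^2_m$. Membership is decidable for $\mathrm{FO}^2_m[<]$ [11, 13] and for $\Sigma^2_m[<]$ [9]. Kufleitner and Lauser proved it decidable for $\mathrm{FO}^2_m[<,\mathrm{suc}]$ [12], and Moreira confirmed their conjecture that the levels are not local [15]. Dartois and Paperman added modular predicates [6]. Place allowed predicates from any class of group languages: if separation is decidable for that class, then membership is decidable for all full levels, with and without successor [16].

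Less is known about separation and covering. Both are decidable over the signature $[<]$ [10, 16, 18], and there are transfer theorems for adding successor and modular predicates [17, 20]. For general group predicates, Place and Zeitoun treated the first level [19, 21]. They also asked whether their covering algorithm for unambiguous polynomial closure, the operator behind $\mathrm{FO}^2$, extends beyond finite input classes [22]. The recent work [5] on alternation with arbitrarily many variables concerns different classes and is not used here.

We settle these problems for the predicates of every variety $\mathbf H$ of finite groups. At each level, with or without successor, covering is decidable if and only if membership is. Both are equivalent to $\mathbf H$-separation for a certain kind of automata. For trivial $\mathbf H$ and $m\ge2$, this contains the decidability theorem of [12]. Compared with [16], we pass from membership to covering, include the half levels, and replace the hypothesis on the groups by one that is also necessary.

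The proof shows that a single computable group is as good as all of $\mathbf H$ for a given input, much as a single modulus is in [6]. It rests on *(i)* a symmetry argument showing that maximal loop alphabets in a Cayley graph are described by small automata, *(ii)* a transfer of witnesses from one group to another by induction on $m$, and *(iii)* for $\mathrm{FO}^2$, a bound on the nesting of witnesses which does not depend on the group. Borrowed tools are credited where they occur.

## 2 Preliminaries

**Words.** Alphabets are finite, $\varepsilon$ is the empty word, and $\mathrm{alph}(u)$ is the set of letters of $u$. Subwords are scattered. We write $u\sim_k v$ if $u$ and $v$ have the same subwords of length at most $k$; this is a congruence. A word in $B^*$ is *$k$-universal for $B$* if it has all words of $B^k$ as subwords.

A *pattern* is a sequence $F_1\cdots F_r$ of letters and nonempty sets of letters. It is *reduced* if no letter or set is adjacent to a set containing it. A word $y_1\cdots y_r$ *$k$-matches* the pattern if each $y_j$ is the letter $F_j$ or is $k$-universal for the set $F_j$. Words which $k$-match the same pattern are $\sim_k$-equivalent. We use Almeida's normal form for $\mathcal J$-trivial monoids [1, Section 8.2] in the following form.

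**(F1)** Every infinite sequence of words has a subsequence whose $k$-th member $k$-matches a fixed reduced pattern, for all $k$. If two such sequences satisfy $u_k\sim_k v_k$ for all $k$, then their reduced patterns are equal.

**Logic.** The formulae of $\mathrm{FO}^2$ use two variable names. A formula is in $\Sigma^2_m$ if, in negation normal form, the quantifiers on each branch form a word of $\exists^*\forall^*\exists^*\cdots$ with $m$ possibly empty blocks. The Boolean closure of $\Sigma^2_m$ is $\mathrm{FO}^2_m$. A *fragment* $\mathcal F$ is one of $\Sigma^2_m$, $\mathrm{FO}^2_m$ ($m\ge1$) and $\mathrm{FO}^2$. For $m\geq 2$, the fragment $\mathcal F^-$ is obtained by decreasing $m$ by one. Label predicates are always present. The symbol $\mathrm{suc}$ stands for the successor together with $\min$ and $\max$. For the full levels these two predicates matter only if $m=1$; see [12].

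Given $\mathcal F$, let $u\preceq_k v$ if every $\mathcal F[<]$-sentence of quantifier depth at most $k$ which holds in $u$ also holds in $v$. A tuple $\bar u=(u_1,\dots,u_n)$ is *$(\mathcal F,k)$-related* if $u_1\preceq_k u_i$ for all $i$. The next facts are standard consequences of Ehrenfeucht–Fraïssé games and Higman's Lemma; *cf.* [26, 27].

**(F2)** The preorder $\preceq_k$ has finitely many classes, and its upward closed sets are $\mathcal F[<]$-definable. It is compatible with concatenation and preserved by homomorphisms of free monoids.

**(F3)** The $\Sigma^2_1[<]$-definable languages are those closed under taking superwords. The $\mathrm{FO}^2_1[<]$-definable languages are those which are unions of $\sim_k$-classes for some $k$.

**(F4)** Let $\mathcal F=\mathrm{FO}^2$. If $u\preceq_{k+1}v$ and both words are split at the first (or both at the last) occurrence of some letter, then the left parts are $\preceq_k$-equivalent, and so are the right parts. If $\mathrm{alph}(w)\subseteq\mathrm{alph}(e)=\mathrm{alph}(f)$, then $e^kwf^k$ and $e^kf^k$ are $\preceq_k$-equivalent.

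**Group Predicates.** Let $\eta:A^*\to G$ be a homomorphism to a finite group. We call $\eta(u)$ the *value* of $u$. For each $g\in G$, the signature $\eta$ has a unary predicate "the prefix strictly before $x$ has value $g$" and a nullary predicate "the word has value $g$". A *variety* $\mathbf H$ is a nonempty class of finite groups closed under subgroups, quotients and finite products. The signature $\mathbf H$ contains the predicates of all $\eta$ with image in $\mathbf H$. By closure under products, finitely many sentences need only one $\eta$.

Let $\Delta=G\times A$. We view $(g,a)\in\Delta$ as the edge from $g$ to $g\eta(a)$ in the Cayley graph, and subsets of $\Delta$ as subgraphs. The path with label $u$ starting at $g$ is a word $\tau_g(u)\in\Delta^*$, and $\tau=\tau_1$. The group acts on $\Delta$ by left translation. A language is $\mathcal F[<,\eta]$-definable if and only if it has the form $\{u\mid\tau(u)\models\varphi_{\eta(u)}\}$ for $\mathcal F[<]$-sentences $\varphi_g$.

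**Decision Problems.** A tuple $(L_1,\dots,L_n)$ of regular languages in $A^*$ is *coverable* if $L_1$ is contained in a finite union of definable languages, each disjoint from one of $L_2,\dots,L_n$. *Covering* is the problem of deciding this, with $A$ part of the input. *Separation* is the case $n=2$, and *membership* is the case $(L,A^*\setminus L)$. We use the following theorem, proved in [10] for the half and full levels (see also [16]) and in [18] for $\mathrm{FO}^2$.

**(F5)** Covering is decidable for $\mathcal F[<]$, for every fragment $\mathcal F$.

A tuple $\bar u$ is *$(\mathcal F,k,\eta)$-related* if all $u_i$ have the same value and $(\tau(u_i))_i$ is $(\mathcal F,k)$-related. We call $(L_1,\dots,L_n)$ *$\eta$-linked* if $L_1\times\cdots\times L_n$ contains such a tuple for every $k$. By (F2), this holds if and only if $(L_1,\dots,L_n)$ is not coverable in $\mathcal F[<,\eta]$.

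**Automata and Tests.** Automata are nondeterministic and may have $\varepsilon$-transitions. The labels of the paths from $p$ to $q$ in $\mathcal A$ form the language $\mathcal A(p,q)$. Let $\mathcal A_\eta$ be $\mathcal A$ with an additional $\varepsilon$-transition $p\to q$ whenever $\mathcal A(p,q)$ contains a word of value $1$.

If $w\in\mathcal A(p,q)$ and $v\in\mathcal A(q,p)$, then $\tilde w=v(wv)^{|G|-1}\in\mathcal A(q,p)$ has value $\eta(w)^{-1}$. We call such a word a *return* for $w$.

A *test* is a pair $(K,L)$ of languages given by automata. It is *separated* by $\eta$ if $\eta(K)\cap\eta(L)=\emptyset$. It is separated by $\mathbf H$ if it is separated by some $\eta$ with image in $\mathbf H$. The *$\mathcal F$-tests* are the following.

| $\mathcal F$ | $\mathcal F$-tests $(K,L)$ |
|---|---|
| $\Sigma^2_m$ | all tests |
| $\mathrm{FO}^2_m$ | both automata are strongly connected |
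| $\mathrm{FO}^2$ | the automaton for $K$ is strongly connected, and $L=\{\varepsilon\}$ |

Here $\{\varepsilon\}$ is given by one state without transitions, so each row is a special case of the one above.

## 3 Covering with Successor and Group Predicates

This section proves our main theorem.

**Theorem 1** *Let $\mathbf H$ be a variety of finite groups, let $\mathcal F$ be $\Sigma^2_m$ or $\mathrm{FO}^2_m$ with $m\ge1$, or $\mathrm{FO}^2$. Let $\sigma$ be one of the signatures $\{<,\mathbf H\}$ and $\{<,\mathrm{suc},\mathbf H\}$. The following problems are Turing equivalent:*

*1) Membership for $\mathcal F[\sigma]$.*

*2) Separation for $\mathcal F[\sigma]$.*

*3) Covering for $\mathcal F[\sigma]$.*

*4) Deciding whether a given $\mathcal F$-test is separated by $\mathbf H$.*

Problem (4) depends neither on $m$ nor on the successor. Thus a membership algorithm for one full level yields covering algorithms for all full levels and for $\mathrm{FO}^2$, over both signatures.

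**Corollary 1** *Covering is decidable for $\mathcal F[<,\mathbf H]$ and $\mathcal F[<,\mathrm{suc},\mathbf H]$, for every fragment $\mathcal F$, if $\mathbf H$ is the variety of all finite groups, of abelian groups, of $p$-groups, or of nilpotent groups.*

*Proof:* For these varieties the $\mathbf H$-kernel of a finite monoid is computable [3, 7, 23, 2]. In other words, one can decide the tests $(K,\{\varepsilon\})$. The proof of Proposition 2 reduces all tests to these. □

Subsection 3.1 transfers linkedness from one group to another (Proposition 1), which is the core of the reduction from (3) to (4). Subsection 3.2 reduces (4) to (1) over the signature without successor (Proposition 2). Subsection 3.3 adds the successor and gives the algorithm.

### 3.1 From Groups to Covering

Besides $\eta:A^*\to G$ we consider a second homomorphism $\theta:A^*\to G'$ to a finite group, whose paths are written $\tau'_h(u)$. We call $\eta$ *$N$-adequate for $\theta$* if it separates every $\mathcal F$-test that is separated by $\theta$ and whose automata have at most $N$ states.

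A fragment $\mathcal F$ has the *transfer property* if from $n$ and $s$ one can compute a number $N$ such that the following holds for all $\eta$ and $\theta$. If $\eta$ is $N$-adequate for $\theta$, then every $\eta$-linked $n$-tuple of languages given by automata with at most $s$ states is $\theta$-linked.

A quantity is *bounded* if it is at most a computable function of $\mathcal F$, $n$ and $s$. In particular, the bound must not depend on $G$ or $G'$. We shall use adequacy and induction hypotheses only for automata of bounded size, and this determines $N$. Unless stated otherwise, $\mathcal A$ is the disjoint union of $\varepsilon$-free automata for $L_1,\dots,L_n$, and $Q$ is its set of states.

A word $z$ *$\eta$-dominates* $w$ if $\eta(z)=\eta(w)$ and $\mathrm{alph}(\tau(w))\subseteq\mathrm{alph}(\tau(z))$. The first lemma is a version of the folding of automata used for closures of subgroups, *cf.* [14].

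**Lemma 1** *Let $\mathcal B$ have at most $N$ states, let $p,q$ lie in the same strongly connected component, and let $W$ be the set of words $\eta$-dominated by some word of $\mathcal B(p,q)$. Then $W$ is accepted by an automaton with at most $N$ states. If $\eta$ is $N$-adequate for $\theta$, then every word of $W$ is $\theta$-dominated by some word of $\mathcal B(p,q)$.*

*Proof:* We may assume that $\mathcal B$ is strongly connected. We show $W=\mathcal B_\eta(p,q)$. For "$\supseteq$", replace each new $\varepsilon$-transition by a path of value $1$.

Conversely, let $z\in\mathcal B(p,q)$ dominate $w$. Along the closed path $z\tilde z$, record the current state and the value read so far. Two records with the same value are joined by a path of value $1$, so their states are joined by an $\varepsilon$-transition of $\mathcal B_\eta$. The records $(p,1)$ and $(q,\eta(w))$ occur, and every edge of $\tau(w)$ is traversed by some transition of the path. Joining these transitions by $\varepsilon$-transitions gives $w\in\mathcal B_\eta(p,q)$.

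The same description holds for $\theta$. By adequacy, every transition of $\mathcal B_\eta$ belongs to $\mathcal B_\theta$. □

**Definition 1** *A system $\mathcal X$ on a finite set $S$ assigns to each $B\subseteq\Delta$ a directed graph $\mathcal X(B)$ with node set $S\times G$. An edge from $(p,g)$ to $(q,h)$ is either labeled by an edge of $B$ from $g$ to $h$, or it is unlabeled and $B$ contains a possibly empty path from $g$ to $h$. We require $\mathcal X(B)\subseteq\mathcal X(B')$ for $B\subseteq B'$, and $\mathcal X(gB)=g\mathcal X(B)$ for $g\in G$.*

*The alphabet of a path is its set of labels. A node is $B$-full if it lies on a closed path of $\mathcal X(B)$ with alphabet $B$.*

The next lemma provides bounds that are independent of $G$.

**Lemma 2** *Let $\mathcal X_1,\dots,\mathcal X_\ell$ be systems on $S$, let $B_0\neq\emptyset$, and let $(p_i,g_i)$ be $B_0$-full in $\mathcal X_i$ for each $i$. There are a strongly connected $B\supseteq B_0$, a strongly connected deterministic automaton $\Gamma$ with at most $|S|^\ell$ states, and a map $g\mapsto[g]$ from the vertices of $B$ to the states of $\Gamma$ such that:*

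*1) A word $w$ can be read from $[g]$ if and only if $\tau_g(w)\in B^*$. It then leads to $[g\eta(w)]$.*

*2) For all $i$ and all $w\in\Gamma([g_i],[g_i])$, there is a path with alphabet $B$ from $(p_i,g_i)$ to $(p_i,g_i\eta(w))$ in $\mathcal X_i(B)$.*

*Proof:* Let $B$ be the union of all sets for which all $\ell$ given nodes are full. Concatenating closed paths shows that these nodes are $B$-full. Hence $B$ is strongly connected. Let $C_i$ be the strongly connected component of $(p_i,g_i)$ in $\mathcal X_i(B)$, and consider the subgroup
$$U=\{h\in G\mid hB=B\text{ and }hC_i=C_i\text{ for all }i\}.$$
For each vertex $g$ of $B$, choose $(q_1,\dots,q_\ell)\in S^\ell$ with $(q_i,g)\in C_i$ for all $i$. This is possible because every edge of $B$ is a label inside each $C_i$.

Suppose that $g$ and $g'$ receive the same tuple, and let $h=g'g^{-1}$. The node $(q_i,g')=h(q_i,g)$ is $hB$-full and lies in $C_i$. So all $(p_i,g_i)$ are $(B\cup hB)$-full, and maximality gives $hB=B$. Now $hC_i$ is a component of $\mathcal X_i(B)$ which meets $C_i$, so it equals $C_i$. Thus $h\in U$, and $U$ has at most $|S|^\ell$ orbits on the vertices of $B$.

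Let $[g]=Ug$, and give $\Gamma$ an $a$-transition from $[g]$ to $[g\eta(a)]$ for each $(g,a)\in B$. Then (1) follows from $UB=B$. In (2) we have $g_i\eta(w)\in Ug_i$, so the target node lies in $C_i$. Follow a closed path with alphabet $B$ and then go to this node. □

For a state $\gamma$ of such an automaton $\Gamma$ and $h\in G'$, let $E(\gamma,h)$ be the set of edges of all paths $\tau'_h(w)$ with $w$ readable from $\gamma$. Using returns with respect to $\theta$, we see that
$$E(\gamma,h)=E(\gamma',h\theta(w))\qquad\text{for all }w\in\Gamma(\gamma,\gamma').\tag{1}$$
A product of finitely many words $w\tilde w$ gives some $z\in\Gamma(\gamma,\gamma)$ with $\theta(z)=1$ and $\mathrm{alph}(\tau'_h(z))=E(\gamma,h)$. We call $z$ a *tour* at $\gamma$.

**Lemma 3** *The fragments $\Sigma^2_1$ and $\mathrm{FO}^2_1$ have the transfer property.*

*Proof:* Let $(L_1,\dots,L_n)$ be $\eta$-linked.

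First let $\mathcal F=\Sigma^2_1$. For each $i$ and $g$, the subwords of words in $\tau(L_i\cap\eta^{-1}(g))$ form a language whose complement is $\Sigma^2_1[<]$-definable, by (F3). Taking $k$ large, we therefore find words $u_i\in L_i$ of equal value such that $\tau(u_1)$ is a subword of every $\tau(u_i)$. So $u_i$ arises from $u_1$ by inserting factors of $\eta$-value $1$. By adequacy, each such factor can be replaced by a word of $\theta$-value $1$ between the same states of an accepting run. The resulting tuple is $(\mathcal F,k,\theta)$-related for all $k$.

Now let $\mathcal F=\mathrm{FO}^2_1$. By (F1) and (F3), there are words $u_i=y_{i,1}\cdots y_{i,r}\in L_i$ of equal value whose paths $|Q||G|$-match a common pattern $F_1\cdots F_r$ along these factorizations. Fix accepting runs, and let $g_{i,j}=\eta(y_{i,1}\cdots y_{i,j})$.

Consider the system on $Q$ whose edges are $(p,g)\to(q,g\eta(a))$, labeled by $(g,a)\in B$, for the transitions $(p,a,q)$ of $\mathcal A$. If $F_j$ is a set, then by the pigeonhole principle the run on each $y_{i,j}$ visits an $F_j$-full node. Lemma 2, applied to these $n$ nodes, yields $B_j\supseteq F_j$ and $\Gamma_j$. Let $\gamma_{i,j}=[g_{i,j-1}]$ and $\gamma'_{i,j}=[g_{i,j}]$ in $\Gamma_j$.

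**Claim** *For all $k$ and $w\in\Gamma_j(\gamma_{i,j},\gamma'_{i,j})$, the factor $y_{i,j}$ can be replaced in its run by a word $y$ such that $\theta(y)=\theta(w)$ and $\tau'_1(y)$ is $k$-universal for $E(\gamma_{i,j},1)$.*

Write $y_{i,j}=x_1x_2$, cutting at the full node $(p,g)$. By Lemma 2, every word of $\Gamma_j([g],[g])$ is $\eta$-dominated by the label of a closed path at $(p,[g])$ in $\mathcal A\times\Gamma_j$. By Lemma 1, the same holds for $\theta$. Let $z$ and $z'$ be such labels which $\theta$-dominate a tour and the word $\tilde x_1w\tilde x_2$, respectively, where the returns are taken in $\Gamma_j$ with respect to $\theta$. Then $y=x_1z^kz'x_2$ proves the claim.

Next we choose elements $t_{i,j}\in G'$ for $0\le j\le r$. Suppose that $F_j$ and $F_{j+1}$ are both sets. Then both $B_j$ and $B_{j+1}$ contain a path from $g_{1,j}$ to $g_{i,j}$. Hence $\eta$ does not separate the $\mathcal F$-test
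$$\bigl(\Gamma_j(\gamma'_{1,j},\gamma'_{i,j}),\ \Gamma_{j+1}(\gamma_{1,j+1},\gamma_{i,j+1})\bigr).$$
By adequacy, the two languages have a common $\theta$-value $t_{i,j}$. For all other $j$ we have $g_{i,j}=g_{1,j}$, and we let $t_{i,j}=1$.

If $F_j$ is a set, then $\Gamma_j(\gamma_{i,j},\gamma'_{i,j})$ contains a word of value $t_{i,j-1}^{-1}\theta(y_{1,j})t_{i,j}$. Replace $y_{i,j}$ accordingly, using the claim. In the new $i$-th word, the $j$-th factor starts at the vertex $\theta(y_{1,1}\cdots y_{1,j-1})t_{i,j-1}$. By equation (1), the $\theta$-paths of all new words $k$-match one pattern. They also end at the same vertex. Since $k$ is arbitrary, the languages are $\theta$-linked. □

In Definition 2 and Lemmas 4–7, the fragment $\mathcal F$ is $\Sigma^2_m$ or $\mathrm{FO}^2_m$ with $m\ge2$.

**Definition 2** *A diagram is a finite sequence of letters and gaps, where a gap is an $n$-tuple of words. Its $i$-th projection replaces each gap by its $i$-th component, and its skeleton deletes all gaps. Its alphabet consists of the letters of all projections. A $k$-diagram is a diagram whose gaps are $(\mathcal F^-,k)$-related.*

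*A $k$-diagram is left if $xb\sim_k x$ whenever $x$ is the skeleton of the part before a gap and $b$ is a letter in this gap. Right $k$-diagrams are defined symmetrically. A two-sided $k$-diagram is both left and right.*

The projections of a $k$-diagram are $(\mathcal F^-,k)$-related. Prefixes and products of left $k$-diagrams are left $k$-diagrams. For $k\ge1$, every letter in a gap of a left $k$-diagram occurs earlier in the skeleton. We also need the following rule.

**(R)** If $d\,b\,d'$ is a left $k$-diagram, $d$ has skeleton $x$, and the letter $b$ satisfies $xb\not\sim_t x$ with $t<k$, then $d'$ is a left $(k-t)$-diagram.

Indeed, let $v$ be a subword of $xb$, but not of $x$, with $|v|\le t$. A word $w$ is a subword of $y$ if and only if $vw$ is a subword of $xby$. So $xbyc\sim_k xby$ implies $yc\sim_{k-t}y$.

The next lemma uses Straubing's method of storing the innermost quantifier block in the alphabet [25]; see also [9, 12].

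**Lemma 4** *For every alphabet and every $k$ there exists $k'$ such that:*

*1) Every $(\mathcal F,k')$-related tuple consists of the projections of a two-sided $k$-diagram.*

*2) The projections of every two-sided $k'$-diagram are $(\mathcal F,k)$-related.*

*Proof:* Given $t$, let $\hat u$ be $u$ with each position annotated by the $\sim_t$-classes of the prefix before it and the suffix after it. An annotation is described by a Boolean combination of existential formulae. Hence every $\mathcal F^-[<]$-sentence about $\hat u$ translates into an $\mathcal F[<]$-sentence about $u$.

Conversely, take a $\Sigma^2_m[<]$-sentence and put a dummy existential quantifier in front. A maximal subformula starting with a quantifier of the $m$-th block is purely existential or purely universal, and it has at most one free variable. For large $t$, its truth depends only on the annotated letter at this variable, or at any position if no variable is free. So on nonempty words and for large $t$, every $\mathcal F[<]$-sentence about $u$ translates into an $\mathcal F^-[<]$-sentence about $\hat u$.

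"(1)": Take $t=k$. View an annotated letter $(\lambda,b,\rho)$ as an edge from $(\lambda,b\rho)$ to $(\lambda b,\rho)$. Along an edge, the first set of subwords can only grow and the second can only shrink. So every closed path consists of self-loops. Let $k''\ge k$ exceed the number of vertices of this graph. For large $k'$, the words $u_i$ are $\sim_k$-equivalent and $(\hat u_i)_i$ is $(\mathcal F^-,k'')$-related.

All paths $\hat u_i$ then have the same endpoints. The non-loop edges of $\hat u_1$ form a path between these endpoints, and this path is a subword of every $\hat u_i$. Hence all $\hat u_i$ have the same non-loop edges. These give the skeleton, and the self-loops at each vertex give a gap. Erasing all other annotated letters shows, by (F2), that each gap is $(\mathcal F^-,k)$-related. Self-loops change neither class, so the diagram is two-sided.

"(2)": Choose $t\ge1$ large enough for all sentences of depth $k$. Let $k'$ be at least $t$ and at least the depths of their translations. All projections receive the same annotations on the skeleton. Inside one gap, all positions of all components receive the same pair of classes. By (F2), the tuple $(\hat u_i)_i$ is $(\mathcal F^-,k')$-related. Either all projections are empty or none is, so the assertion follows. □

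A *configuration* is an element $\mathbf p=(\bar p,g)$ of $Q^n\times G$. Let $M=|Q|^n|G|$ be the number of configurations. A tuple $(\tau_g(u_i))_i$ *leads* from $(\bar p,g)$ to $(\bar q,h)$ if $u_i\in\mathcal A(p_i,q_i)$ and $g\eta(u_i)=h$ for all $i$. A letter $b\in\Delta$ is treated as the tuple $(b,\dots,b)$. A diagram leads from $\mathbf p$ to $\mathbf q$ if its entries do so step by step.

The same terms apply over $\theta$. We say that a diagram leads from $\bar p$ to $\bar q$ *with value $h$* if it leads from $(\bar p,1)$ to $(\bar q,h)$. When concatenating such diagrams, we translate each one to the vertex where the previous one ends.

Write $\mathbf p\leadsto_C\mathbf q$ if, for every $k$, some $(\mathcal F^-,k)$-related tuple over $C\subseteq\Delta$ leads from $\mathbf p$ to $\mathbf q$. There are finitely many triples $(\mathbf p,C,\mathbf q)$, so it suffices to check one large $k$.

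Let $\mathcal L(B)$ be the least graph on the configurations such that:

- If $b\in B$ leads from $\mathbf p$ to $\mathbf q$, then there is an edge $\mathbf p\to\mathbf q$ labeled $b$.
- If $\mathbf p$ lies on a closed path with alphabet $C$ and $\mathbf p\leadsto_C\mathbf q$, then there is an unlabeled edge $\mathbf p\to\mathbf q$.

Define $\mathcal R(B)$ in the same way, with the closed path at $\mathbf q$. Both are systems on $Q^n$. The next two lemmas have mirror images for $\mathcal R$ and right diagrams, obtained by reversing all words and edges and inverting the values of the letters.

**Lemma 5** *For large $k$, depending on $\mathcal A$, $n$ and $\eta$, every left $k$-diagram with alphabet $B$ from $\mathbf p$ to $\mathbf q$ yields a path with alphabet $B$ from $\mathbf p$ to $\mathbf q$ in $\mathcal L(B)$.*

*Proof:* We use induction on $|B|$. If $B=\emptyset$, then $\mathbf p=\mathbf q$. Otherwise, call the shortest prefix whose skeleton has alphabet $B$ an *arch*. It has the form $d\,b$, where $d$ has a smaller alphabet. By (R), removing it leaves a left $(k-1)$-diagram. Remove arches until there are $M$ of them or the remainder has a smaller alphabet. By induction, each arch gives a path with alphabet $B$.

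If the remainder has a smaller alphabet, induction applies to it as well. Otherwise, two of the $M+1$ configurations at the borders of the arches coincide. This configuration $\mathbf p'$ is $B$-full. The rest of the diagram shows $\mathbf p'\leadsto_B\mathbf q$, so there is an edge $\mathbf p'\to\mathbf q$. □

Let $\mathcal B$ be the automaton on $Q^n$ which runs $n$ copies of $\mathcal A$ on the same input and has, in addition, the following $\varepsilon$-transitions. There is one from $\bar p$ to $\bar q$ if, for every $k$, some left $k$-diagram over $\theta$ leads from $\bar p$ to $\bar q$ with value $1$. We never need to compute $\mathcal B$; only its size matters. Every $z\in\mathcal B(\bar p,\bar q)$ is *realized*, for every $k$, by a left $k$-diagram over $\theta$ from $\bar p$ to $\bar q$ which has value $\theta(z)$ and whose alphabet contains that of $\tau'_1(z)$.

A path from $(\bar p,g)$ to $(\bar q,h)$ with alphabet $C$ is *simulated* by $z\in\mathcal B(\bar p,\bar q)$ if $g\eta(z)=h$ and $C\subseteq\mathrm{alph}(\tau_g(z))$.

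**Lemma 6** *Let $\mathcal F^-$ have the transfer property, and let $\mathcal A$ be any $\varepsilon$-free automaton. From $n$ and $|Q|$ one can compute $N$ such that, if $\eta$ is $N$-adequate for $\theta$, every path of $\mathcal L(\Delta)$ is simulated in $\mathcal B$.*

*Proof:* It suffices to simulate single edges, and labeled edges are clear. We treat the unlabeled edges in the order in which they are generated. Consider $(\bar p,g)\leadsto_C(\bar q,h)$, where the closed path with alphabet $C$ is already simulated by some $z\in\mathcal B(\bar p,\bar p)$.

Either $h=g$ or $h$ is a vertex of $C$. So $z$ has a prefix $z'$ with $g\eta(z')=h$. Let $\bar r$ be the state reached after $z'$. It suffices to show that $\mathcal B$ has an $\varepsilon$-transition $\bar r\to\bar q$.

Let $W$ be the set of words $\eta$-dominated by a word of $\mathcal B(\bar p,\bar r)$. The label of any path in $C$ from $g$ to $h$ is dominated by $zz'$ and thus lies in $W$. So the languages $\mathcal A(p_i,q_i)\cap W$ are $\eta$-linked for $\mathcal F^-$. Their automata have bounded size by Lemma 1. Hence they are $\theta$-linked.

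Given $k$, choose an $(\mathcal F^-,k,\theta)$-related tuple $\bar w$ in these languages. By Lemma 1, each $w_i$ is $\theta$-dominated by some $z_i\in\mathcal B(\bar p,\bar r)$. Take returns with respect to $\theta$. Let the left $k$-diagrams $d$ and $e$ realize $\tilde z_1$ and $z_1\tilde z_1\cdots z_n\tilde z_n$, respectively. Then $d\,e^k$, followed by the gap given by $\bar w$, leads from $\bar r$ to $\bar q$ with value $1$. Every letter of this last gap occurs in the skeleton of each copy of $e$. So the whole is a left $k$-diagram. □

The decomposition in the next proof is modeled on the blocks in Place's covering algorithm for mixed polynomial closure [16].

**Lemma 7** *If $\mathcal F^-$ has the transfer property, then so does $\mathcal F$.*

*Proof:* Let $(L_1,\dots,L_n)$ be $\eta$-linked. By Lemma 4, for every $k$ there is a two-sided $k$-diagram leading from initial to final states. Note that the components of each gap have common endpoints in $G$, because the paths share their skeleton and their endpoints. By (F1), we may assume that the skeletons $k$-match a fixed reduced pattern $F_1\cdots F_r$. Let $B_j=F_j$ if $F_j$ is a set. Let $B_j=\emptyset$ otherwise, and also for $j=0$ and $j=r+1$.

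*Decomposition over $\eta$.* Fix a large $k$, and let $y_1\cdots y_r$ be the matching factorization of the skeleton. Let $P_j$ be the part of the diagram from the first letter of $y_j$ outside $B_{j-1}$ to the last letter of $y_j$ outside $B_{j+1}$. These letters exist because the pattern is reduced. If $F_j$ is a letter, then $P_j=F_j$. Otherwise, the skeleton of $P_j$ is $(k-2)$-universal for $B_j$. Up to gaps with only empty components, the diagram is
$$P_1J_1P_2\cdots J_{r-1}P_r,$$
where the skeleton of $J_j$ is a word over $B_j\cap B_{j+1}$.

Let $b_j$ be the first letter of $P_j$. By induction on $j$, the leftmost embedding of $b_1\cdots b_j$ in the skeleton ends at the first position of $P_j$. By (R), everything after this position is a left $(k-r)$-diagram. The symmetric statement holds for the last position of $P_j$. Hence $P_j$ is a two-sided $(k-r)$-diagram, and the gaps of $J_j$ also use only letters of $B_j\cap B_{j+1}$. If $P_j$ leads from $\mathbf p_j$ to $\mathbf q_j$, we therefore have
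$$\mathbf q_j\leadsto_{B_j\cap B_{j+1}}\mathbf p_{j+1}.\tag{2}$$

Suppose that $F_j$ is a set. Cut $M$ arches off the left end of $P_j$ and, symmetrically, $M$ arches off the right end. On each side a configuration repeats. By (R), Lemma 5 and their mirror images, we obtain
$$\mathbf p_j\to^*\mathbf p'_j\ \text{ in }\mathcal L(B_j),\qquad\mathbf p'_j\leadsto_{B_j}\mathbf q'_j,\qquad\mathbf q'_j\to^*\mathbf q_j\ \text{ in }\mathcal R(B_j),\tag{3}$$
where $\mathbf p'_j$ is $B_j$-full in $\mathcal L$ and $\mathbf q'_j$ is $B_j$-full in $\mathcal R$. Apply Lemma 2 to these two nodes. It gives an automaton $\Gamma_j$ with at most $|Q|^{2n}$ states and a larger set, which we again call $B_j$. Statements (2) and (3) remain true.

*Reconstruction over $\theta$.* Now let $k\geq1$ be arbitrary, and suppose that $F_j$ is a set. For every vertex $g$ of $B_j$, attach the state $[g]$ to all components of each configuration $(\bar p,g)$. By Lemma 2 (1) and induction on the generation of edges, this turns paths of $\mathcal L(B_j)$ and $\mathcal R(B_j)$, and the relation $\leadsto_{B_j}$, into their counterparts for $\mathcal A\times\Gamma_j$. This automaton has bounded size. Between the corresponding tuples of its states, we find the following objects over $\theta$.

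- A left $k$-diagram $x$ from $\mathbf p_j$ to $\mathbf p'_j$, by Lemma 6.
- A left $k$-diagram $e$ from $\mathbf p'_j$ to itself, with value $1$, whose alphabet contains that of a tour. Indeed, by Lemmas 2 (2) and 6, the tour is $\eta$-dominated by the label of a closed path in the automaton $\mathcal B$ for $\mathcal A\times\Gamma_j$. By Lemma 1 it is also $\theta$-dominated by such a label, which we realize.
- An $(\mathcal F^-,k)$-related gap $\bar w$ from $\mathbf p'_j$ to $\mathbf q'_j$, by the transfer property of $\mathcal F^-$.
- Right $k$-diagrams $f$ at $\mathbf q'_j$ and $y$ from $\mathbf q'_j$ to $\mathbf q_j$, symmetric to $e$ and $x$.

Let $P'_j=x\,e^k\,\bar w\,f^k\,y$. All its projections are read in $\Gamma_j$. By equation (1), its alphabet is $E_j=E(\gamma,h)$, where $\gamma$ and $h$ are the state of $\Gamma_j$ and the vertex at either end of $P'_j$. The skeletons of $e^k$ and $f^k$ are $k$-universal for $E_j$. So the gaps after the left diagram $xe^k$ satisfy the left condition as well, and symmetrically on the right. Thus $P'_j$ is a two-sided $k$-diagram.

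If $F_j$ is a letter, let $P'_j$ use the same letter of $A$ and the same transitions as $P_j$.

It remains to join the pieces. If $F_j$ or $F_{j+1}$ is a letter, then (2) gives $\mathbf q_j=\mathbf p_{j+1}$, and we let $J'_j$ be empty. Otherwise, apply the transfer property of $\mathcal F^-$ to (2) in $\mathcal A\times\Gamma_j\times\Gamma_{j+1}$. This gives an $(\mathcal F^-,k)$-related gap $J'_j$ over $\theta$. In the concatenation
$$P'_1J'_1P'_2\cdots J'_{r-1}P'_r,$$
the letters of $J'_j$ lie in $E_j\cap E_{j+1}$ by equation (1). The skeletons of its neighbors are $k$-universal for $E_j$ and $E_{j+1}$. So the concatenation is a two-sided $k$-diagram over $\theta$ from initial to final states. By Lemma 4, the languages are $\theta$-linked. □

The case $\mathcal F=\mathrm{FO}^2$ needs a separate argument, because $N$ grows with $m$. We define systems $\mathcal D_0\subseteq\mathcal D_1\subseteq\cdots$ on $Q^n$. The labeled edges of $\mathcal D_d(B)$ are those of $\mathcal L(B)$. For $d\ge1$, there is an unlabeled edge $\mathbf p\to\mathbf q$ if some nonempty $C\subseteq B$, called a *witness*, has the following two properties: both nodes are $C$-full in $\mathcal D_{d-1}$, and some tuple of words over $C$ leads from $\mathbf p$ to $\mathbf q$. This tuple need not be related.

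The rule is the usual one for $\mathrm{FO}^2$, *cf.* [18]. The point of the next lemma is that the nesting depth $d$ can be bounded independently of $G$.

**Lemma 8** *For large $k$, if an $(\mathrm{FO}^2,k)$-related tuple leads from $\mathbf p$ to $\mathbf q$, then $\mathcal D_D(\Delta)$ has a path from $\mathbf p$ to $\mathbf q$, where $D=|Q|^{2n}$.*

*Proof:* Let $B$ be the common alphabet of the components. We first find a path with alphabet $B$ in $\mathcal D_{|B|}(B)$, by induction on $|B|$. The case $B=\emptyset$ is trivial. Otherwise, by (F4), the shortest prefixes with alphabet $B$ of all components end in the same letter, and cutting there gives two $(\mathrm{FO}^2,k-1)$-related tuples. Cut off $M$ such arches from the left and then $M$ from the right, stopping if the remainder has a smaller alphabet. If we stop, induction applies to all parts. Otherwise, induction applies to the arches without their cut letters, and a configuration repeats on each side. These two configurations are joined by an edge with witness $B$.

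Call an edge of $\mathcal D_j(B)$ *essential* if $\mathcal D_{j-1}(B)$ has no path from its source to its target. It remains to show that $\mathcal D_d(\Delta)$ has no essential edge for $d>D$. Suppose that it has one, and let $C_{d+1}=\Delta$.

Let $j\geq 2$, and let $\mathbf p_j\to\mathbf q_j$ be essential in $\mathcal D_j(C_{j+1})$ with witness $C_j$. Then $\mathcal D_{j-1}(C_j)$ has an essential edge. For otherwise, the closed paths at $\mathbf p_j$ and $\mathbf q_j$ could be rerouted in $\mathcal D_{j-2}(C_j)$, and $\mathbf p_j\to\mathbf q_j$ would belong to $\mathcal D_{j-1}(C_{j+1})$. We thus obtain essential edges $\mathbf p_j\to\mathbf q_j$ for $d\geq j\geq1$, with witnesses $C_d\supseteq\cdots\supseteq C_1\ne\emptyset$.

Fix a vertex $g$ of $C_1$. For every $j$, the closed paths at $\mathbf p_j$ and $\mathbf q_j$ visit configurations $\mathbf p'_j$ and $\mathbf q'_j$ with group component $g$. Since $d>|Q|^{2n}$, there are $i<j$ with $(\mathbf p'_i,\mathbf q'_i)=(\mathbf p'_j,\mathbf q'_j)$. Then
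$$\mathbf p_j\to^*\mathbf p'_i\to^*\mathbf p_i\to\mathbf q_i\to^*\mathbf q'_i\to^*\mathbf q_j$$
is a path in $\mathcal D_{j-1}(C_j)$. This contradicts the choice of $\mathbf p_j\to\mathbf q_j$. □

**Proposition 1** *Every fragment has the transfer property.*

*Proof:* For $\Sigma^2_m$ and $\mathrm{FO}^2_m$, use Lemmas 3 and 7 and induction on $m$.

Let $\mathcal F=\mathrm{FO}^2$. Define $\mathcal B$ as before, but now with an $\varepsilon$-transition $\bar p\to\bar q$ if, for every $k$, there is an $(\mathcal F,k,\theta)$-related tuple of value $1$ in $\prod_i\mathcal A(p_i,q_i)$. For $z\in\mathcal B(\bar p,\bar q)$ and every $k$, this product then contains an $(\mathcal F,k,\theta)$-related tuple whose components all $\theta$-dominate $z$. By Lemma 8, it suffices to prove the following claim.

**Claim** *From $d$, $n$ and $|Q|$ one can compute $N$ such that, for any $\varepsilon$-free $\mathcal A$ with state set $Q$ and any $\eta$ which is $N$-adequate for $\theta$, every path of $\mathcal D_d(\Delta)$ is simulated in $\mathcal B$.*

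We use induction on $d$. Only unlabeled edges need an argument, so consider an edge $(\bar p,g)\to(\bar q,h)$ with witness $C$. The closed path at $(\bar p,g)$ visits a configuration $(\bar r,h)$, and its part up to this configuration is simulated by induction. The node $(\bar r,h)$ is $C$-full as well, and some tuple over $C$ leads from it to $(\bar q,h)$ by way of $(\bar p,g)$. So we may assume $g=h$.

Apply Lemma 2 to the two nodes in $\mathcal D_{d-1}$. This gives $B\supseteq C$ and $\Gamma$; let $\gamma=[g]$. As in Lemma 7, paths of $\mathcal D_{d-1}(B)$ carry over to $\mathcal A\times\Gamma$. Combine Lemma 2 (2), the induction hypothesis for $\mathcal A\times\Gamma$, and Lemma 1. For all $k$ and all $w\in\Gamma(\gamma,\gamma)$, we obtain an $(\mathcal F,k,\theta)$-related tuple of words which label closed paths at the states $(p_i,\gamma)$ and $\theta$-dominate $w$. The same holds at the states $(q_i,\gamma)$.

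Taking a tour for $w$ gives such tuples $\bar e$ at $\bar p$ and $\bar f$ at $\bar q$. Their components have value $1$, and their paths have alphabet $E(\gamma,1)$. The tuple over $C$ provides words $w_i\in\mathcal A(p_i,q_i)\cap\Gamma(\gamma,\gamma)$. By the previous paragraph, there is a closed path at $(p_i,\gamma)$ with value $\theta(w_i)^{-1}$. Putting its label in front of $w_i$, we may assume $\theta(w_i)=1$. By (F2) and (F4), the tuple $(e_i^kw_if_i^k)_i$ is $(\mathcal F,k,\theta)$-related and has value $1$. Hence $\mathcal B$ has the $\varepsilon$-transition $\bar p\to\bar q$. □

### 3.2 From Membership to Groups

We first descend to level one. For $L\subseteq A^*$ and new letters $\triangleright$ and $\triangleleft$, let
$$L^\sharp=(A\cup\{\triangleright\})^*\triangleright L\triangleleft(A\cup\{\triangleleft\})^*.$$

**Lemma 9** *Let $\mathcal F$ be $\Sigma^2_m$ or $\mathrm{FO}^2_m$ with $m\ge2$. Then $L$ is $\mathcal F^-[<,\mathbf H]$-definable if and only if $L^\sharp$ is $\mathcal F[<,\mathbf H]$-definable.*

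*Proof:* Let $\varphi\in\mathcal F^-[<,\eta]$ define $L$, and give the new letters the value $1$. For $g,h\in G$, a $\Sigma^2_2$-sentence can say that no $\triangleleft$ precedes a $\triangleright$, that there is a last $\triangleright$ with prefix value $g$, and that there is a first $\triangleleft$ with prefix value $h$. Relativize $\varphi$ to the positions with no $\triangleright$ at or after them and no $\triangleleft$ at or before them. This adds at most one block. Translate the unary group predicates by $g$, and evaluate the nullary ones at $g^{-1}h$. The disjunction over all $g,h$ of the conjunction of these two sentences defines $L^\sharp$.

Conversely, let $L^\sharp$ be $\mathcal F[<,\eta]$-definable, and let $j=|G|$. Take an $(\mathcal F^-,k,\eta)$-related pair $(u,v)$ over $A$ with $u\in L$, and let $g=\eta(u)$. The words $e=u^jv^j\triangleright^j$ and $f=\triangleleft^ju^jv^j$ have value $1$. Both $\tau(e)$ and $\tau_g(f)$ contain all edges of $\tau(u)$ and $\tau(v)$. So the paths of $e^kuf^k$ and $e^kvf^k$ are the projections of a two-sided $k$-diagram. For $k$ large, independently of $u$ and $v$, Lemma 4 gives $e^kvf^k\in L^\sharp$, that is, $v\in L$. By (F2), the language $L$ is $\mathcal F^-[<,\mathbf H]$-definable. □

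Connections between membership in semidirect products with $\mathbf H$ and closures in free groups go back to Steinberg [24] and to Auinger and Steinberg [4]. The following proof uses constructions of this kind, phrased for tests.

**Proposition 2** *Deciding whether an $\mathcal F$-test is separated by $\mathbf H$ is Turing reducible to membership for $\mathcal F[<,\mathbf H]$.*

*Proof:* By Lemma 9, it suffices to consider $\Sigma^2_1$, $\mathrm{FO}^2$ and $\mathrm{FO}^2_1$. In each case we compute finitely many languages such that the test is separated if and only if one of them is definable.

"$\Sigma^2_1$": Given $(K,L)$, let $L'$ be obtained by reversing $L$ and substituting $a'(aa')^*$ for each letter $a$, where $a'$ is a new letter. For every $\eta$, the set $\eta(a'(aa')^*)$ contains $\eta(a)^{-1}$. It contains nothing else if we choose $\eta(a')=\eta(a)^{-1}$. So $(K,L)$ is separated by $\mathbf H$ if and only if $(KL',\{\varepsilon\})$ is.

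We may thus assume $L=\{\varepsilon\}$. Let $\mathcal A$ accept $K$. We claim that the test is separated if and only if one can add $\varepsilon$-transitions to $\mathcal A$ such that the rejected language contains $\varepsilon$ and is definable.

Suppose that $\eta$ separates the test. The automaton $\mathcal A_\eta$ accepts $u$ if and only if $\tau(u)$ is a subword of $\tau(v)$ for some $v\in K$ of the same value. So it rejects $\varepsilon$, and its rejected language is definable by (F3). Conversely, a $\Sigma^2_1[<,\eta]$-definable language containing $\varepsilon$ contains all words of value $1$. If it avoids $K$, then $\eta$ separates the test.

In the other two cases the automata are strongly connected. Since $\mathbf H$ is closed under products, we may assume that each has one initial state $p$ and one final state $q$. A *folding* of such an automaton $\mathcal C$ is a deterministic and co-deterministic automaton obtained by identifying states, where every $\varepsilon$-transition has to become a loop and is then deleted. There are finitely many foldings, and we keep the names of the states.

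Every $\eta$ determines a folding. The set $U=\eta(\mathcal C(p,p))$ is a subgroup, and returns show that each $\eta(\mathcal C(p,r))$ is a coset $Ug$. Identify the states with equal cosets. Let $B$ consist of all $(g,a)$ such that $Ug$ is a state with an outgoing $a$-transition. A word $w$ can be read from the state $Ug$ if and only if $\tau_g(w)\in B^*$, and it then leads to $Ug\eta(w)$.

"$\mathrm{FO}^2$": We claim that $(\mathcal C(p,q),\{\varepsilon\})$ is separated if and only if there is a folding $\Gamma$ in which $p\ne q$ and for which $\Gamma(p,p)$ is definable.

If $\eta$ separates the test, then $p\neq q$ in its folding. Moreover, $\Gamma(p,p)$ is defined by the conditions $\eta(u)\in U$ and $\tau(u)\in B^*$.

Conversely, let $\Gamma(p,p)$ be definable using $\eta$, and suppose that some $w\in\mathcal C(p,q)$ has value $1$. Let $e=w\tilde w$. For large $k$, (F4) gives $e^kwe^k\in\Gamma(p,p)$. So $e^k$ leads to $p$ from both $p$ and $q$, and co-determinism yields $p=q$.

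"$\mathrm{FO}^2_1$": Consider the test $(\mathcal C_1(p_1,q_1),\mathcal C_2(p_2,q_2))$. Take foldings $\Gamma_1$ and $\Gamma_2$, and add a loop with a new letter $b_i$ at every state of $\Gamma_i$. For a set $X$ of pairs of states with $(p_1,p_2)\in X$ and $(q_1,q_2)\notin X$, let
$$L_X=\bigcup_{(r_1,r_2)\in X}\Gamma_1(p_1,r_1)\,\Gamma_2(r_2,p_2).$$
We claim that the test is separated if and only if one of these languages is definable.

Suppose that $\eta$ separates the test, and let $\eta(b_1)=\eta(b_2)=1$. Take the foldings of $\eta$, with subgroups $U_i$ and edge sets $B_i$, including the new loops. Let $X$ consist of the pairs of cosets which intersect. It contains $(p_1,p_2)$ but not $(q_1,q_2)$. The cosets $U_1\eta(u_1)$ and $U_2\eta(u_2)^{-1}$ intersect if and only if $\eta(u_1u_2)\in U_1U_2$. So a word $u$ of value $h$ is in $L_X$ if and only if
$$h\in U_1U_2\qquad\text{and}\qquad\tau(u)\in B_1^*(hB_2)^*.$$
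The last language is closed under subwords. Hence $L_X$ is definable by (F3).

Conversely, let $L_X$ be definable using $\eta$, and suppose that $w_1\in\mathcal C_1(p_1,q_1)$ and $w_2\in\mathcal C_2(p_2,q_2)$ have the same value. Let $j=|G|$ and $e_i=w_ib_i^j\tilde w_i$. The words
$$u=e_1^ke_2^k\qquad\text{and}\qquad v=e_1^k\,w_1b_1^j\,b_2^j\tilde w_2\,e_2^k$$
have value $1$. The middle part of $\tau(v)$ is a prefix of $\tau(e_1)$ followed by a suffix of $\tau(e_2)$. Hence $\tau(u)\sim_k\tau(v)$. Since $u\in L_X$, we get $v\in L_X$ for large $k$. A factorization witnessing this has to cut $v$ between $b_1^j$ and $b_2^j$. Determinism and co-determinism then give $(q_1,q_2)\in X$, a contradiction. □

### 3.3 Successor and Completing the Proof

Let $\beta_r(u)$ be the word obtained from $\tau(u)$ by recording at each position the $r$ letters of $u$ on either side, with blanks beyond the ends of $u$. The following way of removing the successor is standard.

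**Lemma 10** *A language is $\mathcal F[<,\mathrm{suc},\eta]$-definable if and only if it has the form $\{u\mid\beta_r(u)\models\varphi_{\eta(u)}\}$ for some $r$ and some $\mathcal F[<]$-sentences $\varphi_g$.*

*Proof:* With successor, $\min$ and $\max$, every condition on one letter of $\beta_r(u)$ can be written both existentially and universally. Choosing the form that agrees with the nearest enclosing quantifier adds no block.

Conversely, fix the truth values of the nullary predicates. Below the outermost quantifiers, translate the sentence into unary temporal logic as in [8] or [12, Proposition 2], with strict modalities $\mathsf F$ and $\mathsf P$. Existential quantifiers become combinations of $\mathsf X,\mathsf Y,\mathsf F,\mathsf P$, and universal quantifiers become their duals. So the blocks are preserved. The modality $\mathsf X$ distributes over $\wedge$ and $\vee$, and we have the equivalences
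$$\mathsf X\neg\varphi\Leftrightarrow\mathsf X\top\wedge\neg\mathsf X\varphi,\qquad\mathsf{XF}\varphi\Leftrightarrow\mathsf{FX}\varphi,\qquad\mathsf{XP}\varphi\Leftrightarrow\mathsf X\top\wedge(\varphi\vee\mathsf P\varphi).$$
Symmetric rules hold for $\mathsf Y$. They push $\mathsf X$ and $\mathsf Y$ below all $\mathsf F$ and $\mathsf P$ without adding alternations among the latter. For large $r$, the subformulae without $\mathsf F$ and $\mathsf P$ depend only on the current letter of $\beta_r(u)$. □

The next lemma adapts the well-formed words of Place and Zeitoun [20]. We keep actual factors in the new letters, so that group values are preserved.

**Lemma 11** *From $L_1,\dots,L_n\subseteq A^*$ one can compute regular languages $L'_1,\dots,L'_n\subseteq C^*$ and a non-erasing homomorphism $\pi:C^*\to A^*$ with the following property. For every $\eta$, the tuple $(L_i)_i$ is coverable in $\mathcal F[<,\mathrm{suc},\eta]$ if and only if $(L'_i)_i$ is coverable in $\mathcal F[<,\eta\pi]$.*

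*Proof:* Let $\alpha:A^+\to S$ be a homomorphism onto a finite semigroup recognizing all $L_i\cap A^+$, and let $\ell=|S|$. For each idempotent $e$, fix $z_e\in\alpha^{-1}(e)$. Let $\diamond$ be a new symbol with $z_\diamond=\varepsilon$. The letters of $C$ are the triples $(e,x,f)$, where $1\le|x|\le\ell$ and each of $e,f$ is an idempotent or $\diamond$. Define
$$\pi(e,x,f)=x,\qquad\delta_j(e,x,f)=z_e^j\,x\,z_f^j.$$
A word is *well-formed* if it is empty or has the form $(e_0,x_1,e_1)(e_1,x_2,e_2)\cdots(e_{t-1},x_t,e_t)$, where exactly $e_0$ and $e_t$ are $\diamond$. Let $L'_i$ consist of the well-formed words $v$ with $\delta_1(v)\in L_i$. Replacing $\delta_1$ by any $\delta_j$ with $j\geq1$ gives the same language.

By Lemma 10 and (F2), the tuple $(L_i)_i$ is not coverable if and only if, for all $r$ and $k$, there are words $u_i\in L_i$ of equal value such that $(\beta_r(u_i))_i$ is $(\mathcal F,k)$-related. We show that this is equivalent to $(L'_i)_i$ being $\eta\pi$-linked.

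Let $j>r$ be a multiple of $|G|$. For well-formed $v$, we have $\eta(\delta_j(v))=\eta\pi(v)$. The factor $\delta_j(e,x,f)$ is preceded by $z_e^j$ and followed by $z_f^j$, with $\diamond$ marking an end of the word. Therefore $\beta_r(\delta_j(v))$ is the image of the $\eta\pi$-path of $v$ under a fixed homomorphism. By (F2), this gives one implication.

For the other one, we encode each $u\in A^*$. For a position $i<|u|$, let $y$ be the factor of length $\min(i,\ell)$ ending at $i$. Cut $u$ after $i$ if $\alpha(y)e=\alpha(y)$ for some idempotent $e$, and choose $e$ as a function of $y$. Every word of length $\ell$ has a nonempty prefix whose image is stabilized on the right by an idempotent; see the proof of [12, Lemma 3]. So the pieces have length at most $\ell$.

The pieces and the chosen idempotents form a well-formed word $v$ with $\pi(v)=u$. Each chosen idempotent stabilizes the image of the prefix before its cut. Hence $u\in L_i$ if and only if $v\in L'_i$. The letter of $\beta_{2\ell}(u)$ at a position determines whether a piece ends there, and if so, it determines the corresponding edge of the $\eta\pi$-path of $v$. So this path is the image of $\beta_{2\ell}(u)$ under a fixed homomorphism, and (F2) applies again. □

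**Lemma 12** *Let $c\notin A$, and let $L^c$ consist of the words over $A\cup\{c\}$ which belong to $L$ after erasing $c$. Then $L$ is $\mathcal F[<,\mathbf H]$-definable if and only if $L^c$ is $\mathcal F[<,\mathrm{suc},\mathbf H]$-definable.*

*Proof:* Given a sentence for $L$, let $c$ have value $1$ and relativize to the positions not labeled by $c$.

Conversely, describe $L^c$ as in Lemma 10. Let $j>r$ be a multiple of $|G|$, and let $\delta(a)=c^jac^j$ for $a\in A$. Then $\beta_r(c^j\delta(u)c^j)=x\,h(\tau(u))\,y$, where the word $x$ and the homomorphism $h$ are fixed and $y$ depends only on $\eta(u)$. By (F2), the language $L$ is $\mathcal F[<,\mathbf H]$-definable. □

The covering algorithm does not need a variety. Call a nonempty family $\mathcal G$ of homomorphisms from $A^*$ to finite groups *directed* if any two members factor through a common member.

**Proposition 3** *Let $\mathcal G$ be directed. Given an enumeration of $\mathcal G$ and an oracle which tells whether an $\mathcal F$-test is separated by some member of $\mathcal G$, one can decide covering for $\mathcal F[<,\mathcal G]$ and for $\mathcal F[<,\mathrm{suc},\mathcal G]$.*

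*Proof:* Consider $\mathcal F[<,\mathcal G]$ first. Compute $N$ from Proposition 1. Use the oracle to list the $\mathcal F$-tests with at most $N$ states which are separated by a member of $\mathcal G$. Enumerate $\mathcal G$ until some $\eta$ separates all of them. Such an $\eta$ exists by directedness, and it is $N$-adequate for every $\theta\in\mathcal G$. So the input is coverable if and only if it is not $\eta$-linked. This holds if and only if, for every $g\in G$, the tuple $(\tau(L_i\cap\eta^{-1}(g)))_i$ of regular languages is coverable in $\mathcal F[<]$. By (F5), this is decidable.

With successor, apply Lemma 11 and run this algorithm for $\{\eta\pi\mid\eta\in\mathcal G\}$. A test $(K,L)$ is separated by $\eta\pi$ if and only if $(\pi(K),\pi(L))$ is separated by $\eta$. Subdividing transitions preserves strong connectivity, so the latter is again an $\mathcal F$-test. □

*Proof (Theorem 1):* Problem (1) is a special case of (2), and (2) is a special case of (3).

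"(3) reduces to (4)": Apply Proposition 3 to the homomorphisms from $A^*$ onto groups in $\mathbf H$. We have to enumerate them using the oracle. Let $\theta$ be a homomorphism onto a finite group $G'$. Then $G'\in\mathbf H$ if and only if all tests $(\theta^{-1}(g),\{\varepsilon\})$ with $g\ne1$ are separated by $\mathbf H$. Indeed, if they are, then a single $\eta$ separates them all, and $\theta$ factors through $\eta$. These are $\mathcal F$-tests, since the Cayley graph of $G'$ is strongly connected.

"(4) reduces to (1)": Without successor, this is Proposition 2. With successor, combine Proposition 2 with Lemma 12. □

## Conclusion

For two-variable logic with the predicates of a variety $\mathbf H$ of groups, membership, separation and covering have the same Turing degree. This degree depends neither on the successor nor on $m$. It is determined by $\mathbf H$ and by whether one considers a half level, a full level, or all of $\mathrm{FO}^2$.

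We have not tried to optimize running times, and we do not know whether the three kinds of tests can have different degrees for the same variety. Membership and separation for the dual half levels $\Pi^2_m$ follow from Theorem 1 by complementation. Covering for $\Pi^2_m$ does not follow in this way, and we leave it open.
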